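\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sn}{\mathbb S^{n-1}}
\newcommand{\wt}{\widetilde}
\newcommand{\barV}{\bar V}
\newcommand{\m}{\mathsf m}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Sharp $L_p$ inequalities for dual quermassintegrals]{Sharp $L_p$ Brunn-Minkowski Inequalities for Dual Quermassintegrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{52A40}
\keywords{Convex body, dual quermassintegrals, $L_p$ Brunn-Minkowski inequality, localization, dual Minkowski problem.}

\begin{abstract}
For each real $q\le n+2$ we find the smallest $p$ for which the $q$-th dual quermassintegral satisfies the $L_p$ Brunn-Minkowski inequality on origin-symmetric convex bodies in $\R^n$. For $q<1$ this exponent is negative, so the inequality is stronger than the logarithmic one, and for $|q|\le1$ it equals $q-1$. We also show that symmetry is needed for the ordinary Brunn-Minkowski inequality whenever $1<q<n$, and that in high dimensions no affinely equivariant choice of the origin can replace it.
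\end{abstract}

\maketitle

\section{Introduction}

The dual Brunn-Minkowski theory, which goes back to Lutwak \cite{Lut}, measures a convex body through its central sections. Throughout, $n\ge2$, and a convex body is a compact convex subset of $\R^n$ with the origin in its interior. We write $|K|$ for its volume, $K^\circ$ for its polar, $h_K$ for its support function and $\rho_K(x)=\max\{r:rx\in K\}$ for its radial function. For $q\in\R$, the $q$-th dual quermassintegral and its normalized version are
\[
\wt V_q(K)=\frac1n\int_{\sn}\rho_K^q(u)\,du,\qquad
\barV_q(K)=\Big(\int_{\sn}\rho_K^q\,d\sigma\Big)^{\frac1q},
\]
where $\sigma$ is the uniform probability measure and $\barV_0(K)=\exp\int\log\rho_K\,d\sigma$. In polar coordinates,
\begin{equation}\label{eq:polar}
\wt V_q(K)=\frac qn\int_K|x|^{q-n}\,dx,\qquad q>0.
\end{equation}

Sadovsky and Zhang \cite{SZ} proved the inequality conjectured by Lutwak,
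\begin{equation}\label{eq:BM}
\wt V_q(K+L)^{\frac1q}\ge\wt V_q(K)^{\frac1q}+\wt V_q(L)^{\frac1q},
\end{equation}
for origin-symmetric $K,L$ and $0<q\le n$. Li, Wan and Zhang \cite{LWZ} showed that it fails for $q>n+2$. Hu \cite{Hu}, completing their partial results, proved it for $n<q\le n+2$, and showed that for $0<q\le n+2$ equality holds only for dilates.

The range of $q$ is therefore known, and it remains to ask how far the Minkowski sum can be shrunk. For $p\in\R$ and $0\le t\le1$, let $\m_p^t(a,b)=((1-t)a^p+tb^p)^{1/p}$, with $\m_0^t(a,b)=a^{1-t}b^t$. The $L_p$ combination
\[
(1-t)K+_ptL=\big\{x:\ \ip xu\le \m_p^t(h_K(u),h_L(u))\ \text{ for all }u\in\sn\big\}
\]
increases with $p$, and the $L_p$ Brunn-Minkowski inequality reads
\begin{equation}\label{eq:Lp}
\barV_q\big((1-t)K+_ptL\big)\ge \m_p^t\big(\barV_q(K),\barV_q(L)\big),\qquad 0<t<1.
\end{equation}
The case $p=1$ is \eqref{eq:BM}, and the inequality becomes stronger as $p$ decreases.

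Xi and Zhang \cite{XZ} established \eqref{eq:Lp} for $p\ge q$, where no symmetry is needed. For $p=0$ and $0<q<n$ it was proved by Hu and Ivaki \cite{HI} for unconditional bodies, and by Xiong and Yang \cite{XY} for origin-symmetric planar bodies. Tao \cite{Tao} found all $q>0$ for which it holds in the plane when $0\le p\le1$. Xiong and Yang also reduced the case $p=0$, $0<q<n$, in every dimension, to the logarithmic Brunn-Minkowski conjecture of \cite{BLYZ}. A proof of that conjecture has since appeared in the preprint \cite{OAI}; see \cite{LSX} for its equality cases. Together these works give \eqref{eq:Lp} for origin-symmetric bodies when $q\le n$ and $p\ge\min\{q,0\}$.

This range is not optimal. Define
\[
p(q)=\begin{cases}
1,& n<q\le n+2,\\
0,& 1\le q\le n,\\
q-1,& -1\le q\le 1,\\
q-2^{q/2}\big(\int_0^1(1+s^2)^{\frac q2-1}ds\big)^{-1},& q\le-1.
\end{cases}
\]

\begin{thm}\label{thm:main}
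Let $q\le n+2$. Inequality \eqref{eq:Lp} holds for all origin-symmetric convex bodies $K,L\subset\R^n$ if and only if $p\ge p(q)$. If $p\ge p(q)$ and $(p,q)$ is neither $(0,n)$ nor $(-2,-1)$, then equality holds if and only if $K$ and $L$ are dilates.
\end{thm}

In view of \cite{LWZ}, this decides \eqref{eq:Lp} for every $p\le1$ and every real $q$. The main new part is the range $q<1$, where $p(q)<\min\{q,0\}$; its proof uses none of the results above. For $q\ge1$ the inequality comes from \cite{OAI,XY,Hu}, and we add that the exponent is optimal in all dimensions. The two excluded pairs do have other equality cases. Coordinate boxes give equality at $(0,n)$. When $n=2$ they also do so at $(-2,-1)$, since $\barV_{-1}([-a,a]\times[-b,b])^{-2}$ is proportional to $a^{-2}+b^{-2}$.

The dual curvature measure $\wt C_q(K,\cdot)$ of \cite{HLYZ} is the image of $\frac1n\rho_K^q(u)\,du$ under the map that sends $u$ to the outer unit normal of $K$ at $\rho_K(u)u$. The $L_p$ dual Minkowski problem \cite{LYZ} prescribes the measure $\wt C_{p,q}(K,\cdot)=h_K^{-p}\,\wt C_q(K,\cdot)$.

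\begin{cor}\label{cor:unique}
Let $q\le n+2$, $p\ge p(q)$ and $(p,q)\ne(0,n),(-2,-1)$. If $K,L$ are origin-symmetric convex bodies with $\wt C_{p,q}(K,\cdot)=\wt C_{p,q}(L,\cdot)$, then they are dilates, and they are equal if $p\neq q$.
\end{cor}

For $q=0$ this is uniqueness in the even $L_p$ Aleksandrov problem \cite{HLYZ2} for $-1\le p<0$, with no regularity assumption.

Our second theorem concerns symmetry. By \cite{XZ} and the classical Brunn-Minkowski inequality, \eqref{eq:BM} holds for all convex bodies when $0<q\le1$ or $q=n$. Sadovsky and Zhang \cite[Problem 10]{SZ} asked whether it holds in general once the bodies are suitably positioned.

\begin{thm}\label{thm:nonsym}
Let $q>1$.
\begin{enumerate}
\item[(a)] For every $n>q$, inequality \eqref{eq:BM} fails for two convex bodies in $\R^n$ which are translates of each other.
\item[(b)] For all sufficiently large $n$, it fails for two simplices in $\R^n$ with centroid at the origin.
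\end{enumerate}
\end{thm}

Every affinely equivariant point of a simplex is its centroid. Thus (b) also rules out placing the origin at the Santal\'o point or at the center of the John or L\"owner ellipsoid. Positions that depend on the Euclidean structure remain open.

In Section \ref{sec:plane} we treat $q<1$ in the plane, by finding the best constant in a Poincar\'e inequality on polygons. In Section \ref{sec:space} we pass to $\R^n$ by a localization lemma whose pieces are origin-symmetric and at most two-dimensional. Theorem \ref{thm:nonsym} is proved in Section \ref{sec:nonsym}.

\section{The $L_p$ Brunn-Minkowski inequality in the plane}\label{sec:plane}

We start with some facts valid in any dimension. Write $K_t=(1-t)K+_ptL$. For $a,b>0$ we have $(1-t)(aK)+_pt(bL)=\m_p^t(a,b)K_s$, where $s=tb^p/((1-t)a^p+tb^p)$. Hence we may always assume
\begin{equation}\label{eq:norm}
\barV_q(K)=\barV_q(L)=1,
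\end{equation}
and then \eqref{eq:Lp} says that $\barV_q(K_t)\ge1$. Dilates clearly give equality. Since $h_{K_s}\le\m_p^s(h_K,h_L)$,
\begin{equation}\label{eq:incl}
(1-t)K_s+_ptK_{s'}\subseteq K_{(1-t)s+ts'}.
\end{equation}
So if \eqref{eq:Lp} holds for all origin-symmetric pairs, then $\frac1p\barV_q(K_t)^p$, read as $\log\barV_q(K_t)$ when $p=0$, is concave in $t$ for every such pair.

\begin{lem}\label{lem:mono}
Assume \eqref{eq:norm}, and let $0<t<1$ and $p'<p$. If $\barV_q((1-t)K+_{p'}tL)\ge1$, then $\barV_q(K_t)\ge1$, with equality only if $K=L$.
\end{lem}

\begin{proof}
The $L_{p'}$ combination lies in $K_t$, and $\barV_q$ is strictly increasing under inclusion. This gives the inequality, and in the case of equality the two combinations coincide. Each $x\in\partial K_t$ then has a $u\in\sn$ with
\[
\m_p^t(h_K(u),h_L(u))=\ip xu\le\m_{p'}^t(h_K(u),h_L(u)).
\]
This forces $h_K(u)=h_L(u)=\ip xu$, so $x$ is interior to neither $K$ nor $L$. Hence $K,L\subseteq K_t$, and the three bodies are equal by \eqref{eq:norm}.
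\end{proof}

For the rest of this section $n=2$, $q<1$, and all bodies are origin-symmetric. For boundary points $x,y$ of a body with radial function $\rho$, let $M(x,y)=\int\rho^q\,d\varphi$, where the polar angle $\varphi$ runs counterclockwise from $x$ to $y$.

Let $P$ be a polygon with edges $E_1,\dots,E_{2m}$ in counterclockwise order. Let $E_i$ lie on the line $\ip x{v_i}=1$, and let $y_i$ be the common vertex of $E_i$ and $E_{i+1}$. Put
\[
M_i=M(y_{i-1},y_i),\qquad \Gamma_i=\det(v_i,v_{i+1}),\qquad c_i=|y_i|^{q-2}/\Gamma_i.
\]
The $v_i$ are the vertices of $P^\circ$. From this and the product rule for determinants,
\begin{equation}\label{eq:Gamma}
\sum_{i=1}^m\Gamma_i=|P^\circ|,\qquad \ip{v_{i+1}-v_i}x=\Gamma_i\det(y_i,x)\quad(x\in\R^2).
\end{equation}
For an $m$-periodic real sequence $z$, let $\bar z$ be its mean with weights $M_i$, and let
\[
\mathcal E(z)=\sum_{i=1}^mc_i(z_{i+1}-z_i)^2,\qquad \|z\|^2=\sum_{i=1}^mM_i(z_i-\bar z)^2.
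\]
Denote by $\lambda_q(P)>0$ the minimum of $\mathcal E(z)/\|z\|^2$ over nonconstant $z$.

The next lemma is an instance of the equivalence between local and global inequalities developed for volume in \cite{KM,Put}.

\begin{lem}\label{lem:local}
Let $p\ne0$. If $\lambda_q(P)\ge q-p$ for all polygons $P$ in a neighborhood of $\{K_t:0\le t\le1\}$, then $K,L$ satisfy \eqref{eq:Lp}. Conversely, if \eqref{eq:Lp} holds for all pairs, then $\lambda_q(P)\ge q-p$ for all $P$.
\end{lem}

\begin{proof}
Let $P_t$ have fixed edge normals and support numbers $h_i(t)$, with $h_i^p$ affine in $t$. Put $z_i=\dot h_i/h_i$, so that $\dot z_i=-pz_i^2$ and $\dot v_i=-z_iv_i$. Differentiating $\ip{v_{i+1}-v_i}{y_i}=0$ and using \eqref{eq:Gamma} gives $\Gamma_i\det(y_i,\dot y_i)=z_{i+1}-z_i$. Since $\dot\rho=z_i\rho$ in the directions of $E_i$, we get
\[
\frac d{dt}\log\barV_q(P_t)=\bar z,\qquad
\dot M_i=qM_iz_i+c_i(z_{i+1}-z_i)-c_{i-1}(z_i-z_{i-1}).
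\]
Therefore $\psi(t)=\frac1p\barV_q(P_t)^p$ satisfies
\begin{equation}\label{eq:second}
\psi''(t)=\frac{\barV_q(P_t)^p}{M_1+\dots+M_m}\Big((q-p)\|z\|^2-\mathcal E(z)\Big).
\end{equation}
Any $P$ and $z$ arise in this way at $t=0$, and $\frac12P_{-t}+_p\frac12P_t\subseteq P_0$. Thus \eqref{eq:Lp} implies $\psi''(0)\le0$, which proves the converse statement.

For the first statement, let $f_t=\m_p^t(h_K,h_L)$, take a finite symmetric set $\Omega\subset\mathbb S^1$ spanning $\R^2$, and define $P_t$ by
\[
\rho_{P_t}(x)^{-1}=\max_{u\in\Omega}\ip xu/f_t(u).
\]
As $\Omega$ becomes dense, $P_t\to K_t$ uniformly in $t$. For each $t$ the maximum is attained at a single $u$, except in finitely many directions, so $\psi$ is $C^1$ by dominated convergence. The set of edge normals of $P_t$ is determined by the signs of finitely many linear forms in the numbers $f_t(u)$. These forms are analytic on $[0,1]$, so the set changes only finitely often. Between the changes, \eqref{eq:second} gives $\psi''\le0$ once $\Omega$ is dense enough. Hence $\psi$ is concave, and \eqref{eq:Lp} follows in the limit.
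\end{proof}

We now bound $\lambda_q$ from below, first for positive $q$.

\begin{lem}\label{lem:pos}
Let $0<q<1$ and $rB_2^2\subseteq P\subseteq RB_2^2$. Then $\lambda_q(P)\ge1+\varepsilon$, where $\varepsilon>0$ depends only on $R/r$.
\end{lem}

\begin{proof}
Let $\lambda=\lambda_q(P)$ and $\theta=q/2$. Take a minimizer $z$ with $\bar z=0$, scaled so that $\max z=\alpha$, $\min z=-\alpha'$ and $\alpha+\alpha'=1$. It satisfies
\[
c_i(z_i-z_{i+1})-c_{i-1}(z_{i-1}-z_i)=\lambda M_iz_i.
\]
So there is a continuous even function $\Phi$ on $\partial P$ with $\Phi(y_i)=c_i(z_i-z_{i+1})$ and $d\Phi=\lambda z_i\rho^q\,d\varphi$ on $E_i$.

Comparing signs at the endpoints, we see that $\Phi$ has a zero $x_0$ on an edge where $z$ is maximal, and a zero $x_1$ on an edge where $z$ is minimal. Here $x_1\ne\pm x_0$, because $\Phi$ cannot vanish at a common vertex of two such edges. Since $\lambda_q$ is dilation invariant and $x_1$ may be replaced by $-x_1$, we may assume $\det(x_0,x_1)=1$.

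Write points as $\xi x_0+\eta x_1$, and write the $v_i$ in the dual coordinates. Number the edges so that the two chosen ones are $E_1$ and $E_{k+1}$. Then
\[
v_1=(1,a),\qquad v_{k+1}=(b,1),\qquad v_{i+1}-v_i=\Gamma_i(-\eta_i,\xi_i),
\]
where $y_i=(\xi_i,\eta_i)$. We have $|a|,|b|\le1$ because $\pm x_0,\pm x_1\in P$, and $ab<1$ because the two edges are not parallel. Integrating $d\Phi$ from $x_0$ and from $x_1$ gives, for $1\le i\le k$,
\[
|y_i|^{2-q}\Phi(y_i)\le\lambda G_i,\qquad
G_i:=|y_i|^{2-q}\min\{\alpha M(x_0,y_i),\ \alpha'M(y_i,x_1)\}.
\]
Consequently,
\begin{equation}\label{eq:sumG}
1=\sum_{i=1}^k(z_i-z_{i+1})\le\lambda\sum_{i=1}^k\Gamma_iG_i.
\end{equation}

We compare $G_i$ with two quantities whose sums can be computed. Let $U_i$ and $U_i'$ be twice the areas of the sectors of $P$ from $x_0$ to $y_i$ and from $y_i$ to $x_1$, and put
\[
A_i=\alpha\eta_i+\alpha'\xi_i,\qquad B_i=\alpha\xi_iU_i+\alpha'\eta_iU_i'.
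\]
We claim that
\begin{equation}\label{eq:point}
G_i+\frac{G_i^3}{6R^4}\le A_i^\theta B_i^{1-\theta}.
\end{equation}
Drop the index. We may assume $y\neq x_0,x_1$, since otherwise $G=0$. Let $\phi$ and $\phi'$ be the Euclidean angles of the two sectors, so that $|y|^2/(\xi\eta)=\cot\phi+\cot\phi'$. By H\"older's inequality, $M(x_0,y)\le\phi^{1-\theta}U^\theta$. Convexity gives $U\ge\eta$, and so $U^\theta\le U^{1-\theta}\eta^{2\theta-1}$, as $2\theta<1$. Hence
\[
G\le(\alpha\eta)^\theta\Big(\alpha\xi U\,\frac{|y|^2\phi}{\xi\eta}\Big)^{1-\theta},
\quad\text{and so}\quad
\frac1\phi\Big(\frac G{A^\theta}\Big)^{\frac1{1-\theta}}\le\alpha\xi U(\cot\phi+\cot\phi').
\]
Add the corresponding inequality for the second sector, and use $\cot\phi\le1/\phi-\phi/3$ on $(0,\pi)$. This gives
\[
\Big(\frac G{A^\theta}\Big)^{\frac1{1-\theta}}\le B\,\frac{\cot\phi+\cot\phi'}{1/\phi+1/\phi'}\le B\Big(1-\frac{\phi\phi'}3\Big).
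\]
Since $1-\theta\ge\frac12$, we get $G(1+\phi\phi'/6)\le A^\theta B^{1-\theta}$. Finally $G\le R^2\min\{\phi,\phi'\}$, and \eqref{eq:point} follows.

By telescoping,
\[
\sum_{i=1}^k\Gamma_iA_i=1-\alpha b-\alpha'a.
\]
For the other sum, let $w_j$ be twice the area of the sector over the part of $E_j$ between $x_0$ and $x_1$, and let $W=w_1+\dots+w_{k+1}$. As a vector, this part of $E_j$ equals $w_j(-v_j^{(2)},v_j^{(1)})$. These vectors add up to $x_1-x_0=(-1,1)$, so $\sum w_jv_j=(1,1)$. Changing the order of summation,
\[
\sum_{i=1}^k\Gamma_i\xi_iU_i=\sum_{j=1}^{k+1}w_j(1-v_j^{(2)})=W-1,\qquad
\sum_{i=1}^k\Gamma_i\eta_iU_i'=\sum_{j=1}^{k+1}w_j(1-v_j^{(1)})=W-1.
\]
The sector from $x_0$ to $x_1$ lies in the quadrilateral with vertices $0$, $x_0$, $(\frac{1-a}{1-ab},\frac{1-b}{1-ab})$, $x_1$. Thus
\[
\sum_{i=1}^k\Gamma_iB_i=W-1\le\frac{2-a-b}{1-ab}-1=\frac{(1-a)(1-b)}{1-ab}.
\]

Now sum \eqref{eq:point} with weights $\Gamma_i$. On the left use \eqref{eq:sumG}, Jensen's inequality and $\sum\Gamma_i\le\pi/r^2$; on the right use H\"older's inequality. We obtain
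\[
\frac1\lambda+\frac{r^4}{6\pi^2R^4\lambda^3}\le
S(a,b):=(1-\alpha b-\alpha'a)^\theta\Big(\frac{(1-a)(1-b)}{1-ab}\Big)^{1-\theta}.
\]
The same argument on the clockwise arc from $x_0$ to $-x_1$ bounds the left side by $S(-a,-b)$. Since $(1-a^2)(1-b^2)\le(1-ab)^2$, we have $S(a,b)S(-a,-b)\le1$. So the left side is at most $1$, which proves the lemma.
\end{proof}

The sharp constants come from rectangles. For $0\le s<1$ let
\[
H(s)=\Big(\int_0^1(1-s+su^2)^{\frac q2-1}du\Big)^{-1}.
\]
If $P$ has vertices $(\pm\sqrt{1-s},\pm\sqrt s)$, then $c_1=c_2=\sqrt{s(1-s)}$, $M_1=2c_1/H(s)$ and $M_2=2c_1/H(1-s)$. Therefore
\begin{equation}\label{eq:rect}
\lambda_q(P)=H(s)+H(1-s).
\end{equation}

\begin{lem}\label{lem:H}
For $q<1$, the infimum of $H(s)+H(1-s)$ over $0<s<1$ is $q-p(q)$. If $q\ne-1$, it is not attained at any $s\ne\frac12$.
\end{lem}

\begin{proof}
For $q=-1$ we have $H(s)=1-s$. For $-1<q<1$, monotonicity in $q$ gives $H(s)>1-s$, while $H(s)\to1$ and $H(1-s)\to0$ as $s\to0$.

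Let $q<-1$ and $\beta=2-q>3$. Since $2H(\frac12)=q-p(q)$, it suffices to show that $H''>0$. Clearly $H'<0$, and expanding the integrand gives
\[
H(s)=1-\tfrac\beta3s+\tfrac{2\beta(\beta-3)}{45}s^2+O(s^3).
\]
Integrating the $u$-derivative of $u(1-s+su^2)^{-\beta/2}$ over $[0,1]$ yields
\[
2s(1-s)H'=(1-\beta s)H-H^2.
\]
Suppose $H''$ has a first zero $s\in(0,1)$. There $-\beta/3<H'<0$, and differentiating the last equation twice gives
\[
s(1-s)H'''=-H'(\beta-2+H')>0.
\]
This is impossible, as $H''$ is positive to the left of $s$.
\end{proof}

\begin{lem}\label{lem:neg}
Let $q\le0$. Then $\lambda_q(P)\ge q-p(q)$ for every polygon $P$. If $q\ne-1$ and the body $K$ is not a square, there is $\varepsilon>0$ such that $\lambda_q(P)\ge q-p(q)+\varepsilon$ for all $P$ near $K$.
\end{lem}

\begin{proof}
Let $\Lambda(K)$ be the infimum of
\begin{equation}\label{eq:cheeger}
\frac{\big(|x|^{\frac q2-1}+|y|^{\frac q2-1}\big)^2}{|K^\circ|}\Big(\frac1{M(x,y)}+\frac1{M(y,-x)}\Big)
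\end{equation}
over $x,y\in\partial K$ with $\det(x,y)>0$. This expression tends to infinity, locally uniformly in $K$, as the angle between $x$ and $y$ tends to $0$ or $\pi$. So the infimum is attained and $\Lambda$ is continuous.

We first show that $\lambda_q(P)\ge\Lambda(P)$. The inequality
\[
\sqrt{\Lambda(P)|P^\circ|}\;\|z\|\le\sum_{i=1}^m|y_i|^{\frac q2-1}|z_{i+1}-z_i|
\]
holds by definition when $z$ is the indicator of a cyclic interval in $\mathbb Z/m\mathbb Z$. It extends to all $z$ by splitting the level sets into maximal intervals and using the triangle inequality for the seminorm $\|\cdot\|$. By the Cauchy-Schwarz inequality and \eqref{eq:Gamma}, its right side is at most $\sqrt{|P^\circ|\mathcal E(z)}$, as required.

It remains to bound \eqref{eq:cheeger} from below. As $q\le0$, replacing $K$ by $\operatorname{conv}\{\pm x,\pm y\}$ decreases it, strictly unless $K$ is this parallelogram. Make this replacement and dilate so that $|x|=e^\tau$ and $|y|=e^{-\tau}$. Let $2\vartheta$ be the angle between $x$ and $y$, and let $s=\sin^2\vartheta$. Then $|K^\circ|=2/\sqrt{s(1-s)}$. Parametrize the side $[x,y]$ by $u=\tan\omega/\tan\vartheta$, where $\omega$ is the angle from the bisector. With $\gamma=-q$ we find
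\[
M(x,y)=\sqrt{s(1-s)}\int_{-1}^1(\cosh\tau+u\sinh\tau)^\gamma\,(1-s+su^2)^{\frac q2-1}du.
\]
Regard the second factor as a weight; it is even and decreasing in $|u|$. If $\gamma\le1$, the weighted mean of the first factor is at most $\cosh^\gamma\tau$, by Jensen's inequality. If $\gamma>1$, the even part of the first factor is nondecreasing in $|u|$. By Chebyshev's integral inequality, the weighted mean is then at most the unweighted one, which is
\[
\frac{\sinh((\gamma+1)\tau)}{(\gamma+1)\sinh\tau}\le\frac{\sinh((\gamma+1)\tau)}{(\gamma+1)\tau}\le\cosh^2\frac{(\gamma+1)\tau}2 .
\]
In both cases the mean is at most $D=\cosh^2((1+\frac\gamma2)\tau)$, with strict inequality unless $\tau=0$. Hence $M(x,y)\le2\sqrt{s(1-s)}\,D/H(s)$, and the same bound holds for $M(y,-x)$ with $H(1-s)$. The numerator in \eqref{eq:cheeger} is $4D$, so \eqref{eq:cheeger} is at least $H(s)+H(1-s)$.

By Lemma \ref{lem:H}, $\Lambda(K)\ge q-p(q)$. For $q\neq-1$, equality requires that $K$ be a parallelogram with $\tau=0$ and $s=\frac12$, that is, a square. The continuity of $\Lambda$ completes the proof.
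\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $n=2$ and $q<1$]
By \eqref{eq:rect} and Lemmas \ref{lem:pos}--\ref{lem:neg},
\[
\inf_P\lambda_q(P)=q-p(q).
\]
So by Lemma \ref{lem:local}, \eqref{eq:Lp} holds for $p=p(q)$ and fails for smaller $p$. Lemma \ref{lem:mono} covers $p>p(q)$, including equality.

Let $p=p(q)$ and $q\ne-1$. Assume \eqref{eq:norm}, and that $\barV_q(K_t)=1$ for one $t\in(0,1)$, hence by concavity for all $t$. Suppose some $K_s$ is not a square. By Lemmas \ref{lem:local}, \ref{lem:pos} and \ref{lem:neg}, for $s'$ near $s$ the pair $K_s,K_{s'}$ satisfies \eqref{eq:Lp} with an exponent smaller than $p$. By \eqref{eq:incl} it gives equality at $p$, so $K_{s'}=K_s$ by Lemma \ref{lem:mono}. Thus $\{s':K_{s'}=K_s\}$ is open and closed in $[0,1]$, and $K=L$.

Otherwise all $K_t$ are squares. They have the same $\barV_q$, and so the same inradius $r$. Then $h_K,h_L\ge r$, while the minimum of $\m_p^{1/2}(h_K,h_L)$ is $r$. So $K$ and $L$ have a common edge normal, and again $K=L$.
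\end{proof}

\section{The $L_p$ Brunn-Minkowski inequality in $\R^n$}\label{sec:space}

Localization on the sphere, as introduced by Gromov and Milman \cite{GM}, cuts $\sigma$ into arcs and loses the symmetry on which Section \ref{sec:plane} depends. We localize within the class of centered Gaussian vectors instead. The argument borrows the extremal viewpoint of Fradelizi and Gu\'edon \cite{FG}, and from Eldan \cite{Eld} the idea of perturbations that preserve a measure on average. For $q>n$, Hu \cite{Hu} uses a different reduction to the plane which also preserves one integral.

Fix $q<1$, and write $\mu(f)=\int f\,d\mu$. Let $X$ be a standard Gaussian vector in $\R^n$. For a nonzero $n\times n$ matrix $T$, define an even probability measure on $\sn$ by
\[
\mu_T(f)=\frac{\E\big[\,|TX|^{-q}f(TX/|TX|)\,\big]}{\E\,|TX|^{-q}}.
\]
Its support spans the range of $T$, and we call $\operatorname{rank}T$ the rank of $\mu_T$. Note that $\mu_I=\sigma$, and that $\mu_T$ is unchanged when $T$ is scaled. If $T$ has operator norm $1$, then $|\ip Xw|\le|TX|\le|X|$ for some unit vector $w$. Since $q<1$, the variables $|TX|^{-q}$ are therefore uniformly integrable, and $T\mapsto\mu_T$ is weakly continuous. So the set $\mathcal M$ of all $\mu_T$ is compact, as is the subset of those of rank at most two.

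\begin{lem}\label{lem:loc}
Let $f\in C(\sn)$ satisfy $\sigma(f)=0$, and let $\mathcal N$ be the set of $\mu\in\mathcal M$ of rank at most two with $\mu(f)=0$. Then $\sigma=\int_{\mathcal N}\mu\,d\Pi(\mu)$ for some probability measure $\Pi$ on $\mathcal N$.
\end{lem}

\begin{proof}
Since $\mathcal N$ is compact, such barycenters make up its closed convex hull. By the Hahn-Banach theorem it suffices to find, for each $g\in C(\sn)$, some $\mu\in\mathcal N$ with $\mu(g)\ge\sigma(g)$. Let $(g_l)$ be dense in the unit ball of $C(\sn)$, and for $N\ge1$ let $\mu=\mu^N$ maximize
\[
J(\mu)=\mu(g)-N\mu(f)^2+\frac1N\sum_{l\ge1}2^{-l}\mu(g_l)^2
\]
over $\mathcal M$. Comparison with $\sigma$ gives $\mu^N(g)-N\mu^N(f)^2\ge\sigma(g)-1/N$. If every $\mu^N$ has rank at most two, then any limit point is the required measure.

Suppose that $\mu=\mu_T$ has rank $k\ge3$. Choose linear coordinates $x_1,\dots,x_k$ on the range of $T$ in which $TX$ is standard Gaussian. Let $\Sigma=x_1^2+\dots+x_k^2$, and let $\mathcal Q$ be the space of quadratic forms divided by $\Sigma$. It contains the constants. For $Q\in\mathcal Q$ and small $|t|$, consider the Gaussian vector with density proportional to $e^{-(1+tQ)\Sigma/2}$. Integration along rays shows that the corresponding element of $\mathcal M$ is
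\[
\mu_Q(t)=\frac{(1+tQ)^{-\ell}\,\mu}{\mu\big((1+tQ)^{-\ell}\big)},\qquad \ell=\frac{k-q}2>0.
\]
At $t=0$,
\[
\dot\mu_Q=-\ell\,(Q-\mu(Q))\mu,\qquad \ddot\mu_Q-\ell(\ell+1)Q^2\mu\in\mathcal Q\mu .
\]
By maximality, the differential $dJ$ at $\mu$ vanishes on every $\dot\mu_Q$, that is, on every element of $\mathcal Q\mu$ of total mass zero.

The linear functional $Q\mapsto\dot\mu_Q(f)$ is represented by a symmetric $k\times k$ matrix. Rotate the coordinates to make this matrix diagonal. The functional then vanishes on $x_ix_j/\Sigma$ for $i\ne j$. As $k\ge3$, there are $s_1,\dots,s_k$, not all equal, such that it also vanishes on $\sum s_ix_i^2/\Sigma$. Consider the family of functions
\[
Q_0=\frac{\sum s_ix_i^2}\Sigma,\qquad Q_{ij}=\frac{(s_i-s_j)x_ix_j}\Sigma\quad(i<j).
\]
Each has $\dot\mu_Q(f)=0$, and by Lagrange's identity
\[
Q_0^2+\sum_{i<j}Q_{ij}^2=\frac{\sum s_i^2x_i^2}\Sigma\in\mathcal Q.
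\]
So the sum of $\ddot\mu_Q$ over the family lies in $\mathcal Q\mu$. It has mass zero, and hence $dJ$ vanishes on it. Therefore
\[
0\ge\sum_Q\frac{d^2}{dt^2}J(\mu_Q(t))\Big|_{t=0}=\frac2N\sum_Q\sum_{l\ge1}2^{-l}\dot\mu_Q(g_l)^2.
\]
But $Q_0$ is not constant, so $\dot\mu_{Q_0}\ne0$ and the right side is positive. This is a contradiction.
\end{proof}

To move counterexamples to higher dimensions, we use the following limit.

\begin{lem}\label{lem:stretch}
Let $2\le d<n$ and $q<d$, and let $T_R(x,y)=(x,Ry)$ on $\R^d\times\R^{n-d}$. There is $c=c(n,d,q)>0$ such that, for every convex body $K\subset\R^n$,
\[
\lim_{R\to\infty}\barV_q(T_RK)=c\,\barV_q(K\cap\R^d),
\]
where the right side is computed in $\R^d$.
\end{lem}

\begin{proof}
On $\sn$ we have $\rho_{T_RK}(x,y)=\rho_K(x,y/R)\to|x|^{-1}\rho_{K\cap\R^d}(x/|x|)$ for $x\neq0$. For $R\ge1$ these functions lie between a positive constant and a multiple of $1/|x|$. Since $|x|^{-q}$ and $\log|x|$ are $\sigma$-integrable, dominated convergence applies. Under $\sigma$, the vector $x/|x|$ is uniform and independent of $|x|$, which gives the formula.
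\end{proof}

We will also use that $L_p$ combinations commute with invertible linear maps, and that
\begin{equation}\label{eq:prod}
(1-t)(K\times C)+_pt(L\times C)\subseteq K_t\times C,
\end{equation}
as one sees by testing normals in each factor.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:mono}, it suffices to treat $p=p(q)$ under the normalization \eqref{eq:norm}, and to give counterexamples for $p<p(q)$.

\medskip
\emph{The case $q<1$.} Put $F_K=\rho_K^q/q$, or $F_K=\log\rho_K$ if $q=0$. Let $f=F_K-F_L$ and $g=F_{K_t}-F_K$. Then $\sigma(f)=0$, and we must show $\sigma(g)\ge0$. We claim that every $\mu\in\mathcal N$ satisfies $\mu(g)\ge0$, and that for $q\ne-1$ equality implies $\mu(|f|)=0$.

If $\mu$ has rank one, it is supported on a pair $\pm u$ with $\rho_K(u)=\rho_L(u)$. The claim then follows from $K\cap L\subseteq K_t$.

If $\mu=\mu_T$ has rank two, then $TX$ is the image of a standard planar Gaussian vector under an injective linear map $S:\R^2\to\R^n$. For a convex body $C\subset\R^n$ let $C'=S^{-1}C\subset\R^2$. Since $\rho_{C'}=\rho_C\circ S$, polar coordinates show that $\mu(F_C)$ is a strictly increasing function of $\barV_q(C')$. Thus $\barV_q(K')=\barV_q(L')$. Moreover $h_{C'}(S^{\mathsf T}u)\le h_C(u)$, and so
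\[
(1-t)K'+_ptL'\subseteq(K_t)'.
\]
The planar theorem gives $\mu(g)\ge0$. For $q\ne-1$, equality forces $K'=L'$, and then $f$ vanishes on the support of $\mu$. This proves the claim.

Integrating over $\mathcal N$ by Lemma \ref{lem:loc}, we get $\sigma(g)\ge0$. For $q\ne-1$, equality gives $\sigma(|f|)=0$, that is, $K=L$.

For $p<p(q)$ and $n\ge3$, take a planar counterexample $K,L$ and $C=[-1,1]^{n-2}$. By \eqref{eq:prod} and Lemma \ref{lem:stretch}, the bodies $T_R(K\times C)$ and $T_R(L\times C)$ violate \eqref{eq:Lp} for large $R$.

\medskip
\emph{The case $1\le q\le n$.} The theorem of \cite{OAI} states that
\begin{equation}\label{eq:logBM}
|(1-t)K+_0tL|\ge|K|^{1-t}|L|^t
\end{equation}
for all origin-symmetric convex bodies. This is the case $q=n$. For $q<n$ we recall the argument of Xiong and Yang \cite{XY}, with a different ending that avoids the equality cases of \eqref{eq:logBM}.

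Let $K^r=K\cap rB_2^n$ and $v_K(s)=e^{(q-n)s}|K^{e^s}|$. By \eqref{eq:polar}, $\int_\R v_K=\frac n{q(n-q)}\wt V_q(K)$. The inclusion
\begin{equation}\label{eq:trunc}
(1-t)K^a+_0tL^b\subseteq K_t\cap a^{1-t}b^tB_2^n
\end{equation}
and \eqref{eq:logBM} give $v_{K_t}((1-t)s+ts')\ge v_K(s)^{1-t}v_L(s')^t$. The Pr\'ekopa-Leindler inequality now yields \eqref{eq:Lp}.

If equality holds, then $v_L$ is a translate of $v_K$, by \eqref{eq:norm} and the equality case of that inequality \cite{Dub}. Both functions equal $|B_2^n|e^{qs}$ near $-\infty$, so $v_K=v_L$, and then $v_{K_t}=v_K$ as well. By \eqref{eq:logBM}, the two sides of \eqref{eq:trunc} therefore coincide when $a=b$. Let $x=ru\in K_t$ with $r>0$ and $|u|=1$. Taking $a=b=r$ gives $r\le h_{K^r}(u)^{1-t}h_{L^r}(u)^t$, which forces $x\in K\cap L$. Hence $K_t\subseteq K\cap L$, and $K=L$ by \eqref{eq:norm}.

Now let $p<0$. Then $\m_p^{1/2}(a,b)\le2^{-1/p}\min\{a,b\}$, so $K_{1/2}\subseteq2^{-1/p}(K\cap L)$. Take $L=B_2^n$, and let $K$ be the dilate of $[-1,1]\times[-R,R]^{n-1}$ with $\barV_q(K)=1$. Since $|u_1|^{-q}$ is not integrable on $\sn$, the width of $K$ in the first coordinate tends to zero as $R\to\infty$. So $\barV_q(K_{1/2})\to0$, and \eqref{eq:Lp} fails.

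\medskip
\emph{The case $n<q\le n+2$.} The inequality for $p=1$, with equality only for dilates, is \cite[Corollary 1.2]{Hu}. By \cite{Tao}, for $0\le p<1$ and $q'=q-n+2>2$ there are origin-symmetric planar bodies violating \eqref{eq:Lp} with index $q'$. Normalize them as in \eqref{eq:norm}, and multiply them by a small cube, as in \cite{XY}. By \eqref{eq:polar},
\[
\wt V_q(K\times[-\varepsilon,\varepsilon]^{n-2})\sim c\,\varepsilon^{n-2}\wt V_{q'}(K)\qquad(\varepsilon\to0),
\]
with $c>0$ independent of $K$. So by \eqref{eq:prod} the products violate \eqref{eq:Lp} for small $\varepsilon$. By Lemma \ref{lem:mono}, the inequality fails for $p<0$ as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unique}]
The measure $\wt C_{p,q}$ is homogeneous of degree $q-p$. After dilating the bodies to satisfy \eqref{eq:norm}, we have $\wt C_{p,q}(L,\cdot)=c\,\wt C_{p,q}(K,\cdot)$ with $c>0$. The concave function $\psi(t)=\frac1p\barV_q(K_t)^p$ has $\psi(0)=\psi(1)$. The variational formulas of \cite[Section 4]{HLYZ} give
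\[
\psi'(0)=\frac1{|B_2^n|}\int_{\sn}\frac{h_L^p-h_K^p}p\,d\wt C_{p,q}(K,\cdot),\qquad
\psi'(1)=\frac1{|B_2^n|}\int_{\sn}\frac{h_L^p-h_K^p}p\,d\wt C_{p,q}(L,\cdot),
\]
with logarithms when $p=0$. Thus $\psi'(1)=c\,\psi'(0)$, while $\psi'(0)\ge0\ge\psi'(1)$. Hence $\psi$ is constant, and the bodies are dilates by Theorem \ref{thm:main}. If $p\ne q$, homogeneity shows that the original bodies are equal.
\end{proof}

\section{Convex bodies without symmetry}\label{sec:nonsym}

The counterexamples are thin sectors with the origin near the apex.

\begin{proof}[Proof of Theorem \ref{thm:nonsym}]
(a) Let $\beta=n-q$ and $C_\varepsilon=\{x\in B_2^n:x_1\ge|x|\cos\varepsilon\}$, and put
\[
U_\varepsilon(t)=\int_{C_\varepsilon}|x-te_1|^{-\beta}dx\Big/\int_{C_\varepsilon}|x|^{-\beta}dx.
\]
Suppose that for every small $\varepsilon$, inequality \eqref{eq:BM} holds for any two of the convex bodies $C_\varepsilon-te_1$, $0<t<1$. Then $U_\varepsilon^{1/q}$ is concave on $(0,1)$, by \eqref{eq:polar}. Since $\beta+1<n$, the function $U_\varepsilon$ is $C^1$ on $\R$, and polar coordinates give $U_\varepsilon'(0)\le q\beta/(q-1)$. Bounding $U_\varepsilon^{1/q}$ by its tangent at $0$ and letting $\varepsilon\to0$, we get from Fatou's lemma
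\begin{equation}\label{eq:tangent}
U(t):=q\int_0^1r^{n-1}|r-t|^{-\beta}dr\le\Big(1+\frac{\beta t}{q-1}\Big)^q,\qquad0<t<1.
\end{equation}

If $\beta\ge1$, the left side is infinite. So let $\beta<1$; then $q$ is not an integer. The substitution $r=ts$ shows that $qU-tU'=q(1-t)^{-\beta}$. Hence, for some constant $c$,
\[
U(t)=ct^q+1+\frac{q\beta}{q-1}\,t+\frac{q\beta(\beta+1)}{2(q-2)}\,t^2+O(t^3).
\]
The right side of \eqref{eq:tangent} is $1+\frac{q\beta}{q-1}t+\frac{q\beta^2}{2(q-1)}t^2+O(t^3)$. If $n\ge3$, then $q>2$, and the coefficients of $t^2$ contradict \eqref{eq:tangent}. If $n=2$, then $q<2$ and direct integration gives $c=1/(q-1)>0$, again a contradiction.

(b) Fix an integer $d>q$. By (a) and approximation, \eqref{eq:BM} fails in $\R^d$ for two polytopes $P,P'$ which are translates of each other. Let $u_1,\dots,u_k$ be their facet normals and $h_i,h_i'>0$ their support numbers. Then $P+P'=\{x:\ip x{u_i}\le h_i+h_i',\ i\le k\}$.

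Let $n\ge d+k$ and $N=n+1-k$. The vectors $\hat u_i=u_i+e_{d+i}\in\R^n$ are linearly independent. Choose $\zeta_1,\dots,\zeta_N$ which sum to zero and span a complement of their span. For $\delta>0$ put
\[
w_i=\frac{\hat u_i}{h_i}\quad(i\le k),\qquad
w_{k+j}=-\frac1N\sum_{i=1}^kw_i+\delta\zeta_j\quad(j\le N).
\]
These $n+1$ vectors span $\R^n$ and sum to zero. So $S=\{x:\ip x{w_i}\le1,\ i\le n+1\}$ is a linear image of a regular simplex centered at the origin. If $n$ is large and $\delta$ is small, the projections of the $w_{k+j}$ onto $\R^d$ lie in $P^\circ$, and therefore $S\cap\R^d=P$.

Construct $S'$ from $P'$ in the same way. Both simplices have the $\hat u_i$ among their facet normals, so $(S+S')\cap\R^d\subseteq P+P'$. By Lemma \ref{lem:stretch}, $T_RS$ and $T_RS'$ violate \eqref{eq:BM} for large $R$, and both have centroid at the origin.
\end{proof}

\section{Problems}

Three questions are left open here. For $q>n+2$, the smallest admissible exponent lies in $(1,q]$, by \cite{LWZ} and \cite{XZ}.

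\begin{prob}
Find the smallest $p$ for which \eqref{eq:Lp} holds for all origin-symmetric convex bodies when $q>n+2$.
\end{prob}

At $(p,q)=(-2,-1)$ the planar equality cases prevent us from deducing strict inequality from Lemma \ref{lem:loc}.

\begin{prob}
For $n\ge3$ and $(p,q)=(-2,-1)$, does equality in \eqref{eq:Lp} hold only for dilates?
\end{prob}

Theorem \ref{thm:nonsym} does not exclude a position adapted to $q$. A natural candidate is to place the origin where $x\mapsto\wt V_q(K-x)$ is largest.

\begin{prob}
For $1<q<n$, does $K\mapsto\max_{x\in K}\wt V_q(K-x)$ satisfy \eqref{eq:BM} on all convex bodies?
\end{prob}

\begin{thebibliography}{99}

\bibitem{BLYZ} K. J. B\"or\"oczky, E. Lutwak, D. Yang and G. Zhang, \emph{The log-Brunn-Minkowski inequality}, Adv. Math. \textbf{231} (2012), 1974--1997.

\bibitem{Dub} S. Dubuc, \emph{Crit\`eres de convexit\'e et in\'egalit\'es int\'egrales}, Ann. Inst. Fourier \textbf{27} (1977), 135--165.

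\bibitem{Eld} R. Eldan, \emph{Thin shell implies spectral gap up to polylog via a stochastic localization scheme}, Geom. Funct. Anal. \textbf{23} (2013), 532--569.

\bibitem{FG} M. Fradelizi and O. Gu\'edon, \emph{The extreme points of subsets of $s$-concave probabilities and a geometric localization theorem}, Discrete Comput. Geom. \textbf{31} (2004), 327--335.

\bibitem{GM} M. Gromov and V. D. Milman, \emph{Generalization of the spherical isoperimetric inequality to uniformly convex Banach spaces}, Compositio Math. \textbf{62} (1987), 263--282.

\bibitem{Hu} Y. Hu, \emph{A Brunn-Minkowski inequality for averaged directional moments}, arXiv:2612.14125.

\bibitem{HI} Y. Hu and M. N. Ivaki, \emph{Weighted centro-affine Poincar\'e inequalities}, Adv. Math. \textbf{507} (2026), 111387.

\bibitem{HLYZ} Y. Huang, E. Lutwak, D. Yang and G. Zhang, \emph{Geometric measures in the dual Brunn-Minkowski theory and their associated Minkowski problems}, Acta Math. \textbf{216} (2016), 325--388.

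\bibitem{HLYZ2} Y. Huang, E. Lutwak, D. Yang and G. Zhang, \emph{The $L_p$-Aleksandrov problem for $L_p$-integral curvature}, J. Differential Geom. \textbf{110} (2018), 1--29.

\bibitem{KM} A. V. Kolesnikov and E. Milman, \emph{Local $L^p$-Brunn-Minkowski inequalities for $p<1$}, Mem. Amer. Math. Soc. \textbf{277} (2022), no. 1360.

\bibitem{LWZ} H. Li, Y. Wan and Y. Zhang, \emph{On the Brunn-Minkowski inequality for $q$-th dual quermassintegrals with $q>n$}, arXiv:2608.03949.

\bibitem{LSX} Y. Liu, Q. Sun and G. Xiong, \emph{The centered logarithmic Brunn-Minkowski inequality}, arXiv:2610.10152.

\bibitem{Lut} E. Lutwak, \emph{Dual mixed volumes}, Pacific J. Math. \textbf{58} (1975), 531--538.

\bibitem{LYZ} E. Lutwak, D. Yang and G. Zhang, \emph{$L_p$ dual curvature measures}, Adv. Math. \textbf{329} (2018), 85--132.

\bibitem{OAI} OpenAI, \emph{The logarithmic Brunn-Minkowski conjecture}, preprint, September 23, 2026, \url{https://github.com/openai/math}.

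\bibitem{Put} E. Putterman, \emph{Equivalence of the local and global versions of the $L^p$-Brunn-Minkowski inequality}, J. Funct. Anal. \textbf{280} (2021), 108956.

\bibitem{SZ} S. Sadovsky and G. Zhang, \emph{Brunn-Minkowski and reverse isoperimetric inequalities for dual quermassintegrals}, arXiv preprint, May 2025.

\bibitem{Tao} J. Tao, \emph{On the $L_p$ Brunn-Minkowski inequality for planar dual quermassintegrals}, arXiv:2610.09636.

\bibitem{XZ} D. Xi and Z. Zhang, \emph{The $L_p$ Brunn-Minkowski inequality for dual quermassintegrals}, Proc. Amer. Math. Soc. \textbf{150} (2022), 3075--3086.

\bibitem{XY} G. Xiong and K.-W. Yang, \emph{The uniqueness and non-uniqueness of solutions to the even dual Minkowski problem}, arXiv:2608.01912.

\end{thebibliography}

\end{document}
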